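\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\BB}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathfrak H}
\newcommand{\XString}{\mathscr S\mathrm{tring}}
\newcommand{\act}{\triangleright}
\newcommand{\vtimes}{\mathbin{\bar\otimes}}
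\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spin}{Spin}

\title{Representations of the string 2-group on\\ injective factors and simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the injective factors, and the separable simple C*-algebras of finite nuclear dimension, on which the string 2-group has a faithful representation: they are the factors of type II$_\infty$ or III, and the stable KK-contractible C*-algebras. For factors, our construction applies to Polish 2-groups with locally compact $\pi_0$. Its main step realizes every Borel 3-cohomology class of a second countable locally compact group on the hyperfinite II$_1$ factor.
\end{abstract}

\tableofcontents

\section{Introduction}

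A compact, simple and simply connected Lie group $G$ has $\pi_3(G)\cong\Z$, and its string group is obtained by killing this homotopy group. Baez, Crans, Schreiber and Stevenson described the result as a strict 2-group, assembled from paths in $G$ and the basic central extension of the loop group \cite{BCSS}. We work with the variant $\XString(G)$ of their model that is used in \cite{KLW,LW}. It has $\pi_0=G$ and $\pi_1=\U(1)$.

A strict 2-group is represented on an operator algebra by letting its objects act by automorphisms and its morphisms by unitaries. Building on ideas of Stolz and Teichner \cite{ST}, Kristel, Ludewig and Waldorf constructed such a representation of $\XString(\Spin(d))$, $d\geq5$, on the hyperfinite factor of type III$_1$ \cite{KLW}. Their \emph{stringor representation} comes from free fermions, which dictate the type of the factor, and they observe that it does not restrict to the underlying Clifford C*-algebra. One may therefore ask whether the string 2-group requires type III$_1$, and whether it requires von Neumann algebras at all.

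In this paper we show that it requires neither, and we find out exactly what it does require within the two standard classes of amenable operator algebras. We say that a representation has \emph{level} $k$ if $z\in\pi_1=\U(1)$ acts by $z^k$, and that it is \emph{outer} if $\pi_0$ injects into the outer automorphism group. An outer representation of level one is \emph{faithful}, i.e., injective on both $\pi_0$ and $\pi_1$.

\begin{main}\label{thm:A}
Let $G$ be a compact, simple and simply connected Lie group.
\begin{enumerate}[\normalfont(a)]
\item Let $A$ be an injective factor with separable predual, and let $k\neq0$. Then $\XString(G)$ has a representation of level $k$ on $A$ if and only if $A$ is of type $\mathrm{II}_\infty$ or $\mathrm{III}$.
\item Let $A$ be a separable simple C*-algebra of finite nuclear dimension. Then $\XString(G)$ has a representation of level one on $A$ if and only if $A$ is stable and $\KK(A,A)=0$.
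\end{enumerate}
In both cases, if a representation exists, then there is an outer one of the same level.
\end{main}

In particular, the string 2-group acts faithfully on the hyperfinite II$_\infty$ factor $R_{0,1}$, on the stabilized Razak--Jacelon algebra $\W\otimes\K$, and on the stabilized Cuntz algebra $\mathcal O_2\otimes\K$. All representations are strict and continuous; in (a) the definition is exactly that of \cite{KLW}.

The existence statement in (a) has little to do with loop groups. It is an instance of the following criterion, which reduces the existence of a representation of a 2-group to that of an ordinary unitary representation.

\begin{main}\label{thm:B}
Let $\mathscr G=(t:H\to P)$ be a crossed module of Polish groups such that $t(H)$ is closed and $P/t(H)$ is locally compact. For a character $\chi:\ker(t)\to\U(1)$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
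\item $\mathscr G$ has a representation with central character $\chi$ on some factor with separable predual.
\item $\chi$ is $P$-invariant, and $H$ has a strongly continuous unitary representation on a non-zero separable Hilbert space in which $\ker(t)$ acts by $\chi$.
\item $\mathscr G$ has an outer representation with central character $\chi$ on $R_{0,1}$.
\end{enumerate}
\end{main}

An outer representation has an underlying \emph{$G$-kernel}, i.e., an injective homomorphism from $G=\pi_0$ to $\Out(A)$ with a Borel lift. Such a kernel has an obstruction class in the Borel cohomology group $H^3(G,\U(1))$ \cite{Su}. To prove Theorem~\ref{thm:B} we have to realize prescribed obstructions, which is Question~(1) in the introduction of \cite{Ni}. We answer it completely.

\begin{main}\label{thm:C}
Let $G$ be a second countable locally compact group. Every class in $H^3(G,\U(1))$ is the obstruction of a $G$-kernel on the hyperfinite $\mathrm{II}_1$ factor $R$.
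\end{main}

Theorem~\ref{thm:C} is due to Jones for discrete groups \cite{Jo}, and to Wassermann for compact groups; his construction, from 2006, is reproduced in \cite[\S2.1]{Ni}. Our proof ends with Wassermann's crossed product argument. The new ingredient is a replacement for his Bernoulli space $G^\Z$, which has no invariant probability measure unless $G$ is compact. For compact groups there are several further results. Pickrell interpreted the classes of connected semisimple groups in terms of II$_1$ algebras with Cartan subalgebras \cite{Pi}, and Nishihara realized all classes on full II$_1$ factors and derived a topological model of the string group \cite{Ni}. Closest to \cite{KLW} is the work of Bischoff and Karmakar \cite{BK}, who show, for every $G$ as in Theorem~\ref{thm:A} and every positive level, that the loop group net gives a $G$-kernel on the hyperfinite III$_1$ factor whose obstruction is the level. A kernel is a weaker structure than a representation: the factor $R$ carries kernels with every obstruction, and yet is excluded by Theorem~\ref{thm:A}.

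Actions of crossed modules on C*-algebras are studied by Buss, Meyer and Zhu \cite{BMZ}, and K-theoretic obstructions to anomalous actions of discrete groups were found by Evington and Gir\'on Pacheco \cite{EG}. We are not aware of an earlier representation of the string 2-group of non-zero level on a simple separable C*-algebra.

\section{Crossed modules and anomalous actions}

Throughout, operator algebras are non-zero, von Neumann algebras have separable predual, and C*-algebras on which we represent are separable. We write $\K$ for the compact operators on $\ell^2$.

A \emph{Polish crossed module} $\mathscr G$ consists of a continuous homomorphism $t:H\to P$ of Polish groups and a continuous action $(p,a)\mapsto p\act a$ of $P$ on $H$ by automorphisms, satisfying
\begin{equation}\label{eq:crossed}
t(p\act a)=p\,t(a)p^{-1}\quad\text{and}\quad t(a)\act a'=aa'a^{-1}.
\end{equation}
We put $\pi_0\mathscr G=P/t(H)$ and $\pi_1\mathscr G=\ker(t)$. The latter is central in $H$.

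For a von Neumann algebra $A$, we give the unitary group $\U(A)$ the ultraweak (equivalently, strong) topology, and the group $\Aut(A)$ of $*$-automorphisms the $u$-topology, i.e., that of pointwise norm convergence on the predual. Both groups are Polish. For a C*-algebra $A$, we let $\U(A)$ be the group of unitary multipliers with the strict topology, and give $\Aut(A)$ the topology of pointwise norm convergence. The next definition is that of \cite{KLW} in the first case and that of \cite{BMZ} in the second.

\begin{definition}
A \emph{representation} of $\mathscr G$ on $A$ is a pair of continuous homomorphisms $\theta:P\to\Aut(A)$ and $U:H\to\U(A)$ such that
\begin{equation}\label{eq:rep}
\theta_{t(a)}=\Ad U(a)\quad\text{and}\quad\theta_p(U(a))=U(p\act a).
\end{equation}
It has \emph{central character} $\chi$ if $U(z)=\chi(z)1$ for all $z\in\pi_1\mathscr G$. It is \emph{outer} if $\theta_p\in\Ad\U(A)$ only for $p\in t(H)$.
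\end{definition}

\begin{remark}\label{rem:tensor}
A representation on $A$ induces the representation $(\theta\otimes\id,U\otimes1)$ on the spatial tensor product of $A$ with any other algebra, with the same central character. For factors this preserves outerness, since $\theta_p\otimes\id$ is inner only if $\theta_p$ is.
\end{remark}

We also need a weaker, measurable notion. Let $G$ be a second countable locally compact group and let $\omega:G^3\to\U(1)$ be a Borel 3-cocycle. We always take $\omega$ to be normalized, i.e., equal to $1$ when one argument is $e$; every class has such a representative.

\begin{definition}
An \emph{$\omega$-action} of $G$ on a factor $M$ is a pair of Borel maps $\beta:G\to\Aut(M)$ and $u:G^2\to\U(M)$ such that, for all $g,h,x\in G$,
\begin{align}
\beta_g\beta_h&=\Ad u(g,h)\circ\beta_{gh},\label{eq:anom1}\\
\beta_g(u(h,x))\,u(g,hx)&=\omega(g,h,x)\,u(g,h)\,u(gh,x).\label{eq:anom2}
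\end{align}
It is \emph{outer} if $\beta_g$ is inner only for $g=e$.
\end{definition}

By the definition of the obstruction, an outer $\omega$-action gives a $G$-kernel with obstruction $[\omega]$. Setting $g=h=e$ in the two equations yields
\begin{equation}\label{eq:unit}
\beta_e=\Ad u(e,e)\quad\text{and}\quad u(e,x)=u(e,e).
\end{equation}

Crossed modules give rise to cocycles. Let $\mathscr G$ be as in Theorem~\ref{thm:B}, put $G=\pi_0\mathscr G$, and write $\bar p\in G$ for the class of $p\in P$. Continuous surjective homomorphisms of Polish groups have Borel sections \cite[Theorem 12.17]{Ke}. Hence there are a Borel section $s:G\to P$ with $s(e)=1$ and a Borel map $b:P\to H$ with
\[
p=t(b(p))\,s(\bar p),\qquad b(s(g))=1.
\]
We put $\mu(g,h)=b(s(g)s(h))$, so that $t(\mu(g,h))=s(g)s(h)s(gh)^{-1}$ and $\mu(e,g)=\mu(g,e)=1$. The equation
\begin{equation}\label{eq:kinv}
\bigl(s(g)\act\mu(h,x)\bigr)\,\mu(g,hx)=\kappa(g,h,x)\,\mu(g,h)\,\mu(gh,x)
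\end{equation}
defines a normalized Borel 3-cocycle $\kappa$ with values in the $G$-module $\pi_1\mathscr G$, the \emph{k-invariant} of $\mathscr G$ \cite[\S IV.5]{Br}. If $\chi$ is a continuous $P$-invariant character of $\pi_1\mathscr G$, then $\chi\circ\kappa$ is a $\U(1)$-valued cocycle.

\section{The string 2-group and two obstructions}

In this section $G$ is a compact, simple and simply connected Lie group. We recall the model of \cite{KLW,LW}. Let $\widetilde{LG}$ be a basic central extension of $LG=C^\infty(S^1,G)$ by $\U(1)$, i.e., one whose Chern class generates $H^2(LG,\Z)\cong\Z$. Let $P$ be the group of smooth paths $p:[0,\pi]\to G$ with $p(0)=e$ whose derivatives of all orders vanish at both end points. We identify the group $L_{[0,\pi]}G$ of loops supported in $[0,\pi]$ with $\{p\in P\mid p(\pi)=e\}$, and denote by $H$ its preimage in $\widetilde{LG}$. For $p\in P$, let $\Delta p\in LG$ be the loop that runs through $p$ and then back.

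\begin{definition}
The \emph{string 2-group} $\XString(G)$ is the crossed module $t:H\to L_{[0,\pi]}G\subseteq P$, where $p$ acts on $H$ by conjugation with any lift of $\Delta p$. A representation has \emph{level} $k\in\Z$ if it has central character $z\mapsto z^k$.
\end{definition}

The crossed module identities are verified in \cite{LW}. The groups $P$ and $H$ are Polish, $t(H)$ is closed, and $P$ acts trivially on $\pi_1=\U(1)$. Fix a smooth map $\varphi:[0,\pi]\to[0,\pi]$ that preserves both end points and is flat there. The end point map $p\mapsto\bar p=p(\pi)$ has the local section $g\mapsto\exp(\pi^{-1}\varphi(\cdot)\log g)$ near $e$, hence local sections everywhere, and so identifies $\pi_0$ with $G$. The following lemma contains everything else that we need about loop groups.

\begin{lemma}\label{lem:string}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item There is a strongly continuous unitary representation $\rho$ of $H$ on a non-zero separable Hilbert space $\HH$ with $\rho(z)=z$ for $z\in\U(1)$, and for every $q\in P$ a unitary $W_q$ on $\HH$ with $W_q\rho(a)W_q^*=\rho(q\act a)$ for all $a\in H$.
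\item There are continuous one-parameter groups $(a_r)$ and $(a'_r)$ in $H$ with $a_ra'_{r'}=e^{irr'}a'_{r'}a_r$.
\item $P$ is contractible, and there is a continuous map $j:S^2\to t(H)$ along which the circle bundle $H\to t(H)$ pulls back to a bundle of Chern number $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the basic representation of $\widetilde{LG}$ \cite[Chapters 9 and 11]{PS}, or its complex conjugate, according to the sign of the Chern class. Let $\rho$ be its restriction to $H$, and let $W_q$ be the image of a lift of $\Delta q$.

(b) The Lie algebra cocycle of $\widetilde{LG}$ is cohomologous to a non-zero multiple of $\int\langle X,Y'\rangle$ \cite[Chapter 4]{PS}. Choose $0\neq\xi\in\mathfrak g$ and smooth real functions $f_1,f_2$ supported in $(0,\pi)$ with $\int f_1f_2'\neq0$. The loops $f_1\xi$ and $f_2\xi$ commute, so coboundaries vanish on this pair, while the cocycle does not. Thus the pullback of $H$ along $(r,r')\mapsto\exp((rf_1+r'f_2)\xi)$ is a Heisenberg group, and the claim follows after rescaling.

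(c) The homotopy $p\circ((1-r)\id+r\varphi)$, followed by $p\circ((1-r)\varphi)$, where $0\le r\le1$, contracts $P$. The group $LG$ is simply connected and $\pi_2(LG)\cong\pi_3(G)\cong\Z$. By the Hurewicz theorem, the Chern class takes the value $\pm1$ on a generator of $\pi_2(LG)$. This generator is represented by a family of based loops. After reparametrizing and smoothing, all of these loops are supported in $[0,\pi]$.
\end{proof}

Parts (b) and (c) each restrict the algebras on which $\XString(G)$ can act. No amenability is needed here.

\begin{proposition}\label{prop:obs}
Suppose that $\XString(G)$ has a representation of level $k\neq0$ on $A$.
\begin{enumerate}[\normalfont(a)]
\item If $A$ is a C*-algebra, then $A$ is stable and $k[\id_A]=0$ in $\KK(A,A)$.
\item If $A$ is a factor, then it is of type $\mathrm{II}_\infty$ or $\mathrm{III}$.
\end{enumerate}
\end{proposition}

\begin{proof}
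(a) The strictly continuous unitary groups $U(a_r)$ and $U(a'_{r'})$ commute up to the scalar $e^{ikrr'}$. They integrate to a non-degenerate homomorphism from the corresponding twisted group C*-algebra of $\R^2$ to the multiplier algebra of $A$. By the Stone--von Neumann theorem, that twisted group algebra is $\K$. We obtain multipliers $e_{mn}$ that form a system of matrix units with $\sum e_{nn}=1$ strictly, and so $A\cong e_{11}Ae_{11}\otimes\K$.

Next we compute the class of the homomorphism
\[
\psi:A\to C(S^2,A),\qquad\psi(c)(y)=\theta_{j(y)}(c),
\]
in $\KK(A,C(S^2)\otimes A)$ in two ways. Since $P$ is contractible, $\psi$ is homotopic to $c\mapsto1\otimes c$. Hence $[\psi]$ is the exterior product $[1]\otimes[\id_A]$, where $[1]\in K^0(S^2)=\KK(\C,C(S^2))$ is the trivial line bundle.

On the other hand, let $E=\{(y,a)\in S^2\times H\mid t(a)=j(y)\}$. The continuous functions $\xi:E\to\C$ with $\xi(y,za)=z^{-k}\xi(y,a)$ are the sections of a line bundle $\mathcal L$ of Chern number $\pm k$. The $A$-valued functions with this property form the Hilbert $C(S^2,A)$-module $\Gamma(\mathcal L)\otimes A$. The formula
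\[
(T\eta)(y,a)=U(a)^*\eta(y)
\]
defines a unitary $T:C(S^2,A)\to\Gamma(\mathcal L)\otimes A$, and \eqref{eq:rep} gives $T(\psi(c)\eta)=c\,T\eta$. Hence $[\psi]=[\mathcal L]\otimes[\id_A]$.

It follows that $([\mathcal L]-[1])\otimes[\id_A]=0$. Now $[\mathcal L]-[1]$ is $\pm k$ times the Bott class, and some element of $\KK(C(S^2),\C)$ pairs to $1$ with the Bott class. Taking the Kasparov product with this element gives $k[\id_A]=0$.

(b) By the Stone--von Neumann theorem, the unitaries $U(a_r)$ and $U(a'_{r'})$ generate a subfactor of type I$_\infty$, so $A$ is infinite. Suppose that $A=\BB(\ell^2)$. Convergence in the $u$-topology is then pointwise trace norm convergence on trace class operators, and this implies pointwise norm convergence on $\K$. The strong and strict topologies agree on the unitary group. We would thus obtain a representation of level $k$ on $\K$. This contradicts (a), because $[\id_\K]$ generates $\KK(\K,\K)\cong\Z$.
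\end{proof}

\section{The Poisson model}

In this section we prove Theorem~\ref{thm:C}. Let $G$ be a second countable locally compact group with a normalized Borel 3-cocycle $\omega$, and put $\Gamma=G\times\Z$ and $\epsilon=(e,1)\in\Gamma$. We construct a probability space with an action of $\Gamma$ over which $\omega$ becomes a coboundary. Its points are random countable configurations in $G$, together with a random trivialization of $\omega$ on the configuration. The use of a Poisson process as a substitute for a lattice is familiar from ergodic theory, see, e.g., \cite{AM}.

For a $\U(1)$-valued function $F$ of $n$ variables in any set, we write
\[
\delta F(v_0,\dots,v_n)=\prod_{i=0}^nF(v_0,\dots,\widehat{v_i},\dots,v_n)^{(-1)^i}.
\]
If $\delta F=1$, then $F=\delta(F(v,\cdot,\dots,\cdot))$ for any fixed $v$. The function
\[
\Omega(g_0,g_1,g_2,g_3)=\omega(g_0^{-1}g_1,g_1^{-1}g_2,g_2^{-1}g_3)
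\]
is invariant under simultaneous left translation and satisfies $\delta\Omega=1$.

Let $X$ be the standard Borel space of infinite, locally finite subsets of $G\times\R$, with the Borel action of $G$ by left translation. The left Haar measure of $G\times\R$ is infinite and has no atoms. So the Poisson process with this intensity \cite{LP} is a $G$-invariant probability measure $\mathbb P$ on $X$. It has no atoms, since a given point lies in the configuration with probability zero. Moreover,
\begin{equation}\label{eq:faithful}
\mathbb P\{\xi\in X\mid g\xi=\xi\}<1\qquad(g\neq e).
\end{equation}
Indeed, choose a non-empty, relatively compact open set $O\subseteq G\times\R$ disjoint from $gO$; with positive probability, $\xi$ meets $O$ and misses $gO$.

By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, there are Borel maps $\ell_i:X\to G\times\R$, $i\in\N$, which enumerate each $\xi$ without repetition. The equation $g\ell_i(\xi)=\ell_{\sigma_0(g,\xi)i}(g\xi)$ defines a Borel cocycle $\sigma_0$ with values in the permutations of $\N$. We let $\gamma=(g,n)\in\Gamma$ act on $X^\Z$ by $(\gamma x)_m=gx_{m-n}$. With $J=\N\times\Z$, we define for $(i,m)\in J$
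\[
p_{(i,m)}(x)=\mathrm{pr}_G\,\ell_i(x_m),\qquad\sigma(\gamma,x)(i,m)=(\sigma_0(g,x_m)i,\,m+n).
\]
Then $\sigma(\gamma,x)$ is a permutation of $J$, and
\begin{equation}\label{eq:sigma}
\sigma(\gamma'\gamma,x)=\sigma(\gamma',\gamma x)\sigma(\gamma,x),\qquad p_{\sigma(\gamma,x)j}(\gamma x)=g\,p_j(x).
\end{equation}

Next we add the trivializations. We put $\Omega_x(j_0,\dots,j_3)=\Omega(p_{j_0}(x),\dots,p_{j_3}(x))$ and consider the standard Borel space
\[
Y=\{(x,F)\in X^\Z\times\U(1)^{J^3}\mid\delta F=\Omega_x\}.
\]
By \eqref{eq:sigma} and the invariance of $\Omega$, the formula $\gamma(x,F)=(\gamma x,F\circ\sigma(\gamma,x)^{-1})$ defines a Borel action of $\Gamma$ on $Y$; here the permutation is applied to all three arguments. The fibre of $Y$ over $x$ contains
\[
F_x(j_0,j_1,j_2)=\Omega(e,p_{j_0}(x),p_{j_1}(x),p_{j_2}(x)),
\]
and it is a coset of the compact group $K=\{F\mid\delta F=1\}=\delta(\U(1)^{J^2})$. We let $\nu$ be the image of $\mathbb P^\Z\otimes\mathrm{Haar}$ under the map
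\begin{equation}\label{eq:param}
X^\Z\times\U(1)^{J^2}\to Y,\qquad(x,\eta)\mapsto(x,F_x\,\delta\eta).
\end{equation}

\begin{lemma}\label{lem:ergodic}
The action of $\Gamma$ preserves $\nu$, the fixed points of any non-trivial element form a null set, and $\epsilon$ acts ergodically.
\end{lemma}

\begin{proof}
The measure $\mathbb P^\Z$ is invariant, and the conditional measure of $\nu$ on each fibre is the unique $K$-invariant probability measure. A permutation of $J$ induces an automorphism of $\U(1)^{J^3}$ that preserves $K$. Hence $\gamma$ carries the conditional measure over $x$ to the one over $\gamma x$, and $\nu$ is invariant.

If $(g,n)$ fixes $(x,F)$, then $x_m=gx_{m-n}$ for all $m$. For $n\neq0$ this has probability zero, as $x_0$ and $x_{-n}$ are independent and $\mathbb P$ has no atoms. For $n=0$ and $g\neq e$ it has probability zero by \eqref{eq:faithful} and independence.

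For a finite set $D\subseteq\Z$, let $\mathcal F_D$ be the $\sigma$-algebra on $Y$ generated by $(x_m)_{m\in D}$ and the restriction of $F$ to $(\N\times D)^3$. In the parametrization \eqref{eq:param}, these data depend only on $(x_m)_{m\in D}$ and the restriction of $\eta$ to $(\N\times D)^2$. Thus $\mathcal F_D$ and $\mathcal F_{D'}$ are independent when $D$ and $D'$ are disjoint. The $\mathcal F_D$ generate the Borel $\sigma$-algebra, and $\epsilon$ carries $\mathcal F_D$ to $\mathcal F_{D+1}$. Therefore $\epsilon$ is mixing.
\end{proof}

We let $\Gamma$ act on functions on $Y$ by $(\gamma\cdot f)(y)=f(\gamma^{-1}y)$.

\begin{lemma}\label{lem:primitive}
There is a Borel map $\phi:\Gamma^2\to\U(L^\infty(Y,\nu))$ such that, for all $\gamma_i=(g_i,n_i)$,
\begin{equation}\label{eq:primitive}
\bigl(\gamma_1\cdot\phi(\gamma_2,\gamma_3)\bigr)\,\phi(\gamma_1,\gamma_2\gamma_3)=\omega(g_1,g_2,g_3)\,\phi(\gamma_1,\gamma_2)\,\phi(\gamma_1\gamma_2,\gamma_3).
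\end{equation}
\end{lemma}

\begin{proof}
Fix $j_*\in J$, and put $j(\gamma,x)=\sigma(\gamma,\gamma^{-1}x)j_*$ and $q(\gamma,x)=p_{j(\gamma,x)}(x)$. For $\gamma'=(g',n')$, \eqref{eq:sigma} gives
\begin{equation}\label{eq:jq}
j(\gamma'\gamma,\gamma'x)=\sigma(\gamma',x)j(\gamma,x),\qquad q(\gamma'\gamma,\gamma'x)=g'q(\gamma,x).
\end{equation}
For $y=(x,F)$ we abbreviate $j_i=j(\gamma_i,x)$ and $q_i=q(\gamma_i,x)$, and define
\begin{align*}
\Pi(\gamma_0,\gamma_1,\gamma_2;y)&=\Omega(g_0,q_0,q_1,q_2)\,\Omega(g_0,g_1,q_1,q_2)^{-1}\,\Omega(g_0,g_1,g_2,q_2),\\
\Phi(\gamma_0,\gamma_1,\gamma_2;y)&=F(j_0,j_1,j_2)\,\Pi(\gamma_0,\gamma_1,\gamma_2;y)^{-1}.
\end{align*}
The function $\Phi$ is Borel, and by \eqref{eq:jq} it is invariant under the simultaneous action of $\Gamma$ on all four arguments. The formula for $\Pi$ is the usual prism operator applied to $\Omega$. Accordingly, the alternating product of the four equations $\delta\Omega(g_0,\dots,g_i,q_i,\dots,q_3)=1$, for $0\le i\le3$, reads
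\[
\delta\Pi(\gamma_0,\dots,\gamma_3;y)=\Omega(q_0,\dots,q_3)\,\Omega(g_0,\dots,g_3)^{-1},
\]
where $y$ is held fixed. Since $\delta F(j_0,\dots,j_3)=\Omega(q_0,\dots,q_3)$, we obtain
\[
\delta\Phi(\gamma_0,\dots,\gamma_3;y)=\Omega(g_0,\dots,g_3).
\]
We set $\phi(\gamma_1,\gamma_2)(y)=\Phi(1,\gamma_1,\gamma_1\gamma_2;y)$. By the invariance of $\Phi$, the last equation at $(1,\gamma_1,\gamma_1\gamma_2,\gamma_1\gamma_2\gamma_3)$ is \eqref{eq:primitive}. The map $\phi$ is Borel by Fubini's theorem.
\end{proof}

From here on we can follow Wassermann's argument for compact groups, see \cite[\S2.1]{Ni}. The result is the following form of Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:realization}
The group $G$ has an outer $\omega$-action on $R$.
\end{theorem}

\begin{proof}
Let $M=L^\infty(Y,\nu)\rtimes\Z$, generated by $L^\infty(Y,\nu)$ and a unitary $S$ with $SfS^*=\epsilon\cdot f$. By Lemma~\ref{lem:ergodic} the action of $\Z$ is free, ergodic and probability measure preserving, so $M\cong R$. We regard $G$ as a subgroup of $\Gamma$ and put
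\[
u(g,h)=\phi(g,h),\qquad w_g=\phi(g,\epsilon)\,\phi(\epsilon,g)^{-1}.
\]
Since $g$ commutes with $\epsilon$, and $w_g$ generates a 1-cocycle of $\Z$, there is an automorphism $\beta_g$ of $M$ with
\[
\beta_g(f)=g\cdot f,\qquad\beta_g(S)=w_gS.
\]
Each map $g\mapsto\beta_g(fS^n)\in L^2(M)$ is Borel, and hence so is $\beta$. Equation \eqref{eq:anom2} is a special case of \eqref{eq:primitive}. As $\omega$ is normalized, three further special cases are
\begin{align*}
(g\cdot\phi(h,\epsilon))\,\phi(g,h\epsilon)&=\phi(g,h)\,\phi(gh,\epsilon),\\
(g\cdot\phi(\epsilon,h))\,\phi(g,h\epsilon)&=\phi(g,\epsilon)\,\phi(g\epsilon,h),\\
(\epsilon\cdot\phi(g,h))\,\phi(\epsilon,gh)&=\phi(\epsilon,g)\,\phi(g\epsilon,h).
\end{align*}
Multiplying the first and third and dividing by the second, we find
\[
(g\cdot w_h)\,w_g=u(g,h)\,(\epsilon\cdot u(g,h))^{-1}\,w_{gh}.
\]
This is \eqref{eq:anom1} evaluated on $S$. On $L^\infty(Y,\nu)$, equation \eqref{eq:anom1} holds by commutativity.

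Finally, suppose that $\beta_g=\Ad v$, and let $v=\sum v_nS^n$ be the Fourier expansion. From $(g\cdot f)v=vf$ we get $v_n\,(g\cdot f-\epsilon^n\cdot f)=0$ for all $f$ and $n$. Choose $n$ with $v_n\neq0$, and let $f$ run through a countable family that separates points. Then $g^{-1}y=\epsilon^{-n}y$ on a set of positive measure, and Lemma~\ref{lem:ergodic} gives $g=e$.
\end{proof}

\section{The semifinite representation}

In this section we turn anomalous actions into representations. Let $\mathscr G$ and $\chi$ satisfy condition (ii) of Theorem~\ref{thm:B}, and let $\rho:H\to\U(\HH)$ be a representation as in that condition. We use the notation $G,s,b,\mu,\kappa$ from \eqref{eq:kinv}, put $\omega=\chi\circ\kappa$, and suppose that $(\beta,u)$ is an $\omega$-action of $G$ on a factor $M$.

For $\omega=1$, the stabilization trick of Sutherland and Packer--Raeburn \cite{Su,PR} removes $u$ after tensoring with $\BB(L^2G)$. In general it leaves the error $\overline{\omega(g,h,\cdot)}\in L^\infty(G)$. We cancel this against the opposite error, which appears when one tries to induce $\rho$ from $H$ to $P$. To this end we define the Borel map
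\[
c:P\times G\to H,\qquad c(p,x)=s(\bar px)^{-1}\act\bigl(b(p)\mu(\bar p,x)\bigr).
\]
It satisfies
\begin{equation}\label{eq:tc}
t(c(p,x))=s(\bar px)^{-1}\,p\,s(x).
\end{equation}

\begin{lemma}\label{lem:c}
For all $p,q\in P$ there is a scalar $\zeta(p,q)\in\U(1)$ such that, for all $x\in G$,
\[
\rho(c(p,\bar qx))\,\rho(c(q,x))=\zeta(p,q)\,\omega(\bar p,\bar q,x)\,\rho(c(pq,x)).
\]
\end{lemma}

\begin{proof}
Write $g=\bar p$, $h=\bar q$ and $d(p,x)=b(p)\mu(\bar p,x)$. The element
\[
z=b(p)\,(s(g)\act b(q))\,\mu(g,h)\,b(pq)^{-1}
\]
lies in $\ker(t)$ and does not depend on $x$. We have $t(d(p,hx))\,s(ghx)s(hx)^{-1}=p$. Using the second identity in \eqref{eq:crossed} twice, and then \eqref{eq:kinv}, we compute
\begin{align*}
s(ghx)\act\bigl(c(p,hx)\,c(q,x)\bigr)
&=d(p,hx)\,\bigl(s(ghx)s(hx)^{-1}\act d(q,x)\bigr)\\
&=(p\act d(q,x))\,d(p,hx)\\
&=b(p)\,(s(g)\act b(q))\,(s(g)\act\mu(h,x))\,\mu(g,hx)\\
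&=z\,\kappa(g,h,x)\,d(pq,x).
\end{align*}
We act with $s(ghx)^{-1}$ and apply $\rho$. Since $\chi$ is $P$-invariant, the claim follows with $\zeta(p,q)=\chi(z)$.
\end{proof}

We consider the factor
\[
A=\BB(L^2G)\vtimes M\vtimes\BB(\HH).
\]
It contains the left regular representation $\lambda$ of $G$, and the algebra $L^\infty(G,M\vtimes\BB(\HH))$, whose elements satisfy $m\lambda_h=\lambda_h\,m(h\,\cdot)$. The automorphism $\tilde\beta_g=\id\otimes\beta_g\otimes\id$ fixes $\lambda$ and acts pointwise on such functions. For $p\in P$ and $a\in H$ we define unitary functions
\[
m_p(x)=u(\bar p,x)^*\otimes\rho(c(p,x)),\qquad U(a)(x)=1\otimes\rho(s(x)^{-1}\act a),
\]
and we put
\[
V_p=\lambda_{\bar p}\,m_p,\qquad\theta_p=\Ad V_p\circ\tilde\beta_{\bar p}.
\]

\begin{proposition}\label{prop:strict}
The pair $(\theta,U)$ is a representation of $\mathscr G$ on $A$ with central character $\chi$. It is outer if $(\beta,u)$ is outer.
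\end{proposition}

\begin{proof}
The map $U$ is a homomorphism, it is continuous by dominated convergence, and $U(z)=\chi(z)$ for $z\in\ker(t)$.

Let $p,q\in P$, $g=\bar p$ and $h=\bar q$. By \eqref{eq:anom2},
\[
u(g,hx)^*\,\beta_g(u(h,x))^*\,u(g,h)=\overline{\omega(g,h,x)}\,u(gh,x)^*.
\]
Together with Lemma~\ref{lem:c}, this gives
\[
V_p\,\tilde\beta_g(V_q)\,u(g,h)=\lambda_{gh}\,m_p(h\,\cdot)\,\tilde\beta_g(m_q)\,u(g,h)=\zeta(p,q)\,V_{pq}.
\]
By \eqref{eq:anom1} we conclude that $\theta_p\theta_q=\theta_{pq}$. The map $p\mapsto V_p$ is Borel by Fubini's theorem. So $\theta$ is a Borel homomorphism between Polish groups, and therefore continuous \cite[Theorem 9.10]{Ke}.

It remains to check \eqref{eq:rep}. If $p=t(a)$, then $\bar p=e$ and $b(p)=za$ with $z\in\ker(t)$. From \eqref{eq:unit} we get $V_p=\chi(z)U(a)u(e,e)^*$ and $\tilde\beta_e=\Ad u(e,e)$, whence $\theta_{t(a)}=\Ad U(a)$. For general $p$, the automorphism $\tilde\beta_g$ fixes $U(a)$, and \eqref{eq:crossed} and \eqref{eq:tc} give
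\[
(m_pU(a)m_p^*)(x)=1\otimes\rho\bigl(s(gx)^{-1}p\act a\bigr)=U(p\act a)(gx).
\]
Conjugating with $\lambda_g$ yields $\theta_p(U(a))=U(p\act a)$. Finally, if $\theta_p$ is inner, then so are $\tilde\beta_g$ and $\beta_g$.
\end{proof}

We can now prove our results about factors.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (iii) implies (i). Given (i), we represent the factor on a separable Hilbert space and take $U$ as the representation of $H$. The invariance of $\chi$ follows from \eqref{eq:rep}, so (ii) holds. Given (ii), Theorem~\ref{thm:realization} provides an outer $(\chi\circ\kappa)$-action on $R$. Proposition~\ref{prop:strict} and Remark~\ref{rem:tensor} then give an outer representation on $R\vtimes\BB(L^2G\otimes\HH\otimes\ell^2)\cong R_{0,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(a)]
The condition on the type is necessary by Proposition~\ref{prop:obs}. Conversely, a tensor power of the representation $\rho$ of Lemma~\ref{lem:string}, or of its conjugate, has central character $z\mapsto z^k$. By Theorem~\ref{thm:B}, $\XString(G)$ has an outer representation of level $k$ on $R_{0,1}$. By the classification of injective factors, every injective factor $A$ of type II$_\infty$ or III satisfies $A\cong R_{0,1}\vtimes A$, see \cite{Co,Ta}. Remark~\ref{rem:tensor} completes the proof.
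\end{proof}

\section{The Razak--Jacelon representation}

In this section we construct a representation of $\XString(G)$ on a simple C*-algebra. We use $\rho$ and $W_q$ from Lemma~\ref{lem:string}. The first step is the induced algebra
\[
B=\{F\in C(P,\K(\HH))\mid F(x\,t(a))=\rho(a)^*F(x)\rho(a)\text{ for all }x\in P,\ a\in H\};
\]
compare \cite{MP} for induced actions of other crossed modules. The norm $\|F(x)\|$ and, for positive $F$, the trace $\Tr F(x)$ depend only on $\bar x\in G$. Local sections of $P\to G$ exhibit $B$ as the section algebra of a locally trivial bundle over $G$ with fibre $\K(\HH)$. So $B$ is a separable continuous trace algebra with spectrum $G$, and $C(G)$ acts on it by central multipliers. For $p,q\in P$ and $a\in H$ we define
\[
(\theta_pF)(x)=F(p^{-1}x),\qquad U(a)(x)=\rho(x^{-1}\act a),\qquad(r_qF)(x)=W_qF(xq)W_q^*.
\]

\begin{lemma}\label{lem:B}
The pair $(\theta,U)$ is a representation of level one on $B$. Each $r_q$ is an automorphism of $B$ that commutes with every $\theta_p$ and fixes every $U(a)$.
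\end{lemma}

\begin{proof}
By \eqref{eq:crossed}, the strongly continuous unitary function $U(a)$ has the same equivariance property as the elements of $B$, so it is a multiplier. Both $\theta$ and $U$ are homomorphisms, and $U(z)=z$ for $z\in\U(1)$. From $t(a)^{-1}x=x\,t(x^{-1}\act a)^{-1}$ we get $\theta_{t(a)}=\Ad U(a)$. Moreover, $\theta_p(U(a))(x)=\rho(x^{-1}p\act a)=U(p\act a)(x)$.

Since $G$ is compact and $P\to G$ has local sections, some compact set $C\subseteq P$ maps onto $G$, and the norm of $B$ is the supremum over $C$. The maps $(p,x)\mapsto F(p^{-1}x)$, $(a,x)\mapsto U(a)(x)F(x)$ and $(a,x)\mapsto F(x)U(a)(x)$ are jointly norm continuous. Hence $\theta$ and $U$ are continuous.

The identities $x\,t(a)q=xq\,t(q^{-1}\act a)$ and $W_q\rho(q^{-1}\act a)=\rho(a)W_q$ show that $r_q$ preserves $B$, as does its inverse $F\mapsto W_q^*F(\cdot\,q^{-1})W_q$. It commutes with left translations, and
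\[
r_q(U(a))(x)=W_q\,\rho(q^{-1}x^{-1}\act a)\,W_q^*=U(a)(x).\qedhere
\]
\end{proof}

The automorphisms $r_q$ move the spectrum of $B$ without affecting the representation. We use them in a diagonal inductive limit, of the kind that produces Rokhlin actions of compact groups from $C(G)$, cf.\ \cite[\S2]{Ga}. Choose $g_1=e,g_2,g_3,\ldots\in G$ such that the measures $\nu_n=\frac1n\sum_{j\le n}\delta_{g_j}$ converge weakly to the Haar probability measure. Choose lifts $q_j\in P$, with $q_1=1$ and $W_{q_1}=1$. We put $B_n=B\otimes M_{n!}(\C)$, write $r_j$ for $r_{q_j}\otimes\id$, and define
\[
\iota_n:B_{n-1}\to B_n=M_n(B_{n-1}),\qquad\iota_n(F)=\operatorname{diag}(r_1F,\dots,r_nF).
\]
These maps are injective and non-degenerate. By Lemma~\ref{lem:B}, they intertwine the automorphisms $\theta_p\otimes\id$ and send $U(a)\otimes1$ to $U(a)\otimes1$. We obtain a representation of level one, again denoted by $(\theta,U)$, on
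\[
B_\infty=\varinjlim(B_n,\iota_n).
\]
Its continuity follows from the continuity on each $B_n$, as $\bigcup B_n$ is dense.

In the following, a \emph{trace} is densely defined and lower semicontinuous. The traces on $A$ form a topological cone $\widetilde T(A)$.

\begin{lemma}\label{lem:simple}
The C*-algebra $B_\infty$ is separable and simple, has finite nuclear dimension, and has a unique non-zero trace up to scaling.
\end{lemma}

\begin{proof}
The nuclear dimension of the continuous trace algebra $B_n$ is $\dim G$, and this bound passes to inductive limits \cite[\S2]{WZ}.

A non-zero closed ideal $I$ contains a non-zero element $F$ of some $B_n$. Let $O\subseteq G$ be the open set over which $F$ does not vanish. Since $r_1=\id$, the image of $F$ in $B_{m-1}$ vanishes nowhere over $O$, for all $m>n$. Its image in $B_m$ then vanishes nowhere over $\bigcup_{j\le m}Og_j^{-1}$. The $g_j$ are dense and $G$ is compact, so this union is $G$ for large $m$. Hence $I$ contains $B_m$ for all large $m$, and $I=B_\infty$.

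Traces on $B_\infty$ correspond to compatible sequences of traces on the $B_n$, see \cite[\S3]{ERS}. Traces on $B_n$ correspond to finite positive Borel measures $m_n$ on $G$, via
\[
F\mapsto\frac1{n!}\int_G\Tr F(x)\,dm_n(\bar x).
\]
Compatibility means that $m_{n-1}=m_n*\nu_n$. This holds if all $m_n$ are the same Haar measure. Conversely, the members of a compatible sequence have a common total mass $c$. Let $\sigma$ be a non-trivial irreducible unitary representation of $G$, and write $\sigma(m)=\int\sigma\,dm$. For $N>n$ we have
\[
\|\sigma(m_n)\|=\|\sigma(m_N)\sigma(\nu_N)\cdots\sigma(\nu_{n+1})\|\le c\,\|\sigma(\nu_N)\|,
\]
which tends to $0$ as $N\to\infty$. By the Peter--Weyl theorem, $m_n$ is the Haar measure of mass $c$.
\end{proof}

\begin{lemma}\label{lem:outer}
For every C*-algebra $A$, the representation $(\theta\otimes\id,U\otimes1)$ on $B_\infty\otimes A$ is outer.
\end{lemma}

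\begin{proof}
A function $f\in C(G)$ is a central multiplier of $B_n$, and so defines a multiplier $f^{(n)}$ of $B_\infty\otimes A$ that commutes with $B_n\otimes A$. Hence $\|[f^{(n)},F]\|\to0$ for every $F\in B_\infty\otimes A$. If $v$ is a unitary multiplier, then
\[
(vf^{(n)}v^*-f^{(n)})F=v\,[f^{(n)},v^*F]-[f^{(n)},F]\longrightarrow0.
\]
Now suppose that $\theta_p\otimes\id=\Ad v$ and $g=\bar p\neq e$. We have $(\theta_p\otimes\id)(f^{(n)})=(g\cdot f)^{(n)}$, where $g\cdot f=f(g^{-1}\cdot)$. Thus $(g\cdot f-f)^{(n)}F\to0$ for all $f$ and $F$. Let $f_i$ be the matrix entries of a finite-dimensional unitary representation $\sigma$ of $G$ with $\sigma(g)\neq1$. Then $\sum_i|g\cdot f_i-f_i|^2$ is the constant $c=\|\sigma(g)-1\|_{\mathrm{HS}}^2>0$. It follows that
\[
c\,F^*F=\sum_i\bigl|(g\cdot f_i-f_i)^{(n)}F\bigr|^2\longrightarrow0
\]
for every $F$, a contradiction.
\end{proof}

To identify $B_\infty$ we use the following classification result. Recall that the Razak--Jacelon algebra $\W$ is separable and simple, has finite nuclear dimension, satisfies $\KK(\W,\W)=0$, and has a unique trace up to scaling, which is bounded; see \cite{EGLN}.

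\begin{theorem}[\cite{EGLN,Ph,WZ}]\label{thm:class}
Let $A_1$ and $A_2$ be separable, simple, stable C*-algebras of finite nuclear dimension with $\KK(A_i,A_i)=0$. If $\widetilde T(A_1)\cong\widetilde T(A_2)$, then $A_1\cong A_2$.
\end{theorem}

If the cones are non-zero, then $K_0(A_i)=0$ forces $A_i$ to be stably projectionless, and this is the main theorem of Elliott, Gong, Lin and Niu \cite{EGLN}. Their invariant also records the norms of the traces, which are infinite by stability. If the cones are zero, then the algebras are purely infinite \cite[Theorem 5.4]{WZ}, and the Kirchberg--Phillips theorem \cite{Ph} identifies both with $\mathcal O_2\otimes\K$.

\begin{theorem}\label{thm:W}
We have $B_\infty\cong\W\otimes\K$. Hence $\XString(G)$ has a faithful representation on $\W\otimes\K$.
\end{theorem}

\begin{proof}
The algebra $B_\infty$ carries a representation of level one. By Proposition~\ref{prop:obs} it is stable, and the unit of the ring $\KK(B_\infty,B_\infty)$ is zero. Now we apply Lemma~\ref{lem:simple} and Theorem~\ref{thm:class}. The representation is outer by Lemma~\ref{lem:outer}.
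\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(b)]
The conditions are necessary by Proposition~\ref{prop:obs}. Suppose that $A$ satisfies them. By Theorem~\ref{thm:W}, $B_\infty\otimes A\cong\W\otimes A$. This algebra is separable, simple, stable and KK-contractible, and has finite nuclear dimension \cite[Proposition 2.3]{WZ}. Tensoring with the unique tracial state of $\W$ identifies $\widetilde T(A)$ with $\widetilde T(\W\otimes A)$. Theorem~\ref{thm:class} gives $B_\infty\otimes A\cong A$, and Lemma~\ref{lem:outer} provides an outer representation of level one on $A$.
\end{proof}

We end with two remarks on the stringor representation.

\begin{remark}
The Clifford C*-algebra of \cite{KLW} is the UHF algebra of type $2^\infty$, whose $K_0$-group $\Z[\frac12]$ is torsion-free. By Proposition~\ref{prop:obs}, a representation of level $k\neq0$ on $A$ forces $k\cdot K_*(A)=0$. So no separable C*-algebra that is Morita equivalent to the Clifford algebra carries any representation of non-zero level. In particular, the failure of the stringor representation to restrict to that algebra cannot be repaired by stabilizing it or by changing the formulas.
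\end{remark}

\begin{remark}
Theorem~\ref{thm:A} classifies the algebras that carry a representation, and not the representations themselves. On the hyperfinite III$_1$ factor, our representation is by construction the tensor product of a semifinite representation with a trivial one. We do not decide whether the stringor representation is of this form up to equivalence.
\end{remark}

\end{document}
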